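\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title[Homogeneous curves containing an arc]{A homogeneous curve containing an arc is a solenoid or contains all tree-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a homogeneous one-dimensional continuum that contains an arc is either a solenoid or contains, in each nonempty open subset, a copy of every tree-like continuum. No form of local connectedness is assumed. It follows that solenoids are the only homogeneous continua that contain an arc but no nondegenerate hereditarily indecomposable continuum. We also prove that every homogeneous curve, with or without arcs, contains a nondegenerate tree-like continuum.
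\end{abstract}

\maketitle

\section{Introduction}

In 1958, Anderson \cite{An} proved that the circle and the Menger curve are the only locally connected homogeneous curves. Thus such a curve is either the simplest possible one or contains every curve. Without local connectedness there are many more homogeneous curves that contain an arc. They include the solenoids, Case's continuum \cite{Ca}, and the arcwise connected curve of Prajs \cite{Pr1}. Throughout, we count the circle as a solenoid.

Several theorems single out the solenoids among these spaces. Bing \cite{Bi2} showed that the circle is the only homogeneous plane continuum containing an arc. Hagopian \cite{Ha} proved that a homogeneous continuum whose proper nondegenerate subcontinua are arcs is a solenoid, and Ma\'ckowiak and Tymchatyn \cite{MT} obtained the same conclusion for atriodic homogeneous continua containing an arc. The work closest to ours is that of Krupski \cite{Kr}. He showed that in a homogeneous curve other than a solenoid the components of open sets have the disjoint arcs property, and he characterized solenoids by the absence of terminal subcontinua and of small $\infty$-ods.

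A standing problem in this area asks whether solenoids are the only nondegenerate homogeneous continua with no nondegenerate hereditarily indecomposable subcontinuum; see the problem surveys \cite{Le,Pr2} for this circle of questions. The problem has two halves, according to whether or not the continuum contains an arc. In this article we settle the half concerning continua with an arc. The answer comes from an analogue of Anderson's alternative.

\begin{theorem}\label{main}
Let $X$ be a homogeneous curve that contains an arc. Then exactly one of the following holds.
\begin{enumerate}
\item $X$ is a solenoid.
\item Every nonempty open subset of $X$ contains a copy of every tree-like continuum, in particular of the pseudo-arc.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{char}
For a homogeneous continuum $X$, of any dimension, that contains an arc, the following are equivalent:
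\begin{enumerate}
\item $X$ is a solenoid;
\item every nondegenerate subcontinuum of $X$ contains an arc;
\item $X$ contains no nondegenerate hereditarily indecomposable continuum;
\item $X$ is a curve and some tree-like continuum does not embed in $X$.
\end{enumerate}
\end{corollary}

The disjoint arcs property does not suffice for Theorem \ref{main}. It allows two arcs to be pulled apart, possibly into different arc components, whereas we must pull apart two branches of a tree while keeping them joined. There are two obstacles. First, all paths leaving a point in some direction might be forced through a common arc. In Section \ref{sec-forced} we rule this out by a counting argument. Second, the arc components might be locally planar. In Sections \ref{sec-necks} and \ref{sec-nonecks} we show that either they have narrow necks, which can be used to keep branches apart, or $X$ contains Menger curves.

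We do not settle the other half of the problem, namely whether an arcless homogeneous continuum must contain a nondegenerate hereditarily indecomposable continuum. For such spaces we prove, in Section \ref{sec-arcless}, the following weaker statement.

\begin{theorem}\label{treelike}
Every homogeneous curve contains a nondegenerate tree-like continuum.
\end{theorem}

\section{Definitions and background results}

A \emph{continuum} is a nonempty compact connected metric space, a \emph{curve} is a one-dimensional continuum, and a \emph{Peano continuum} is a locally connected continuum, possibly a point. Graphs and trees are finite and connected. A continuum is \emph{tree-like} if it is an inverse limit of trees. A \emph{simple triod} is a union of three arcs, its \emph{legs}, any two of which meet exactly in a common end point. A subcontinuum $K$ is \emph{terminal} if every subcontinuum meeting $K$ contains $K$ or is contained in $K$. A point $j$ of a Peano continuum is \emph{locally separating} if $O\setminus\{j\}$ is disconnected for some connected open set $O$.

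We use the same symbol for a path and its image, and we regard an arc as an injective path when convenient. Concatenation of paths is denoted by $*$. The open $r$-neighborhood of a point or set $A$ is $B(A,r)$. For a homeomorphism $g$ of $X$ we put $\|g\|=\max_x d(x,g(x))$. Note that $\|g^{-1}\|=\|g\|$.

\begin{theorem}[Effros \cite{Ef}; see \cite{Ha}]
Let $X$ be a homogeneous continuum. For every $\varepsilon>0$ there is $\delta(\varepsilon)\in(0,\varepsilon]$ such that whenever $d(x,y)<\delta(\varepsilon)$, some homeomorphism $g$ of $X$ satisfies $g(x)=y$ and $\|g\|<\varepsilon$.
\end{theorem}

The notation $\delta(\varepsilon)$ is kept throughout. We also need the following results.

\begin{theorem}\label{peano}
Let $Y$ be a nondegenerate Peano continuum without locally separating points.
\begin{enumerate}
\item \textup{(Anderson \cite{An})} If $Y$ is a curve and no nonempty open subset of $Y$ is planar, then $Y$ is the Menger curve.
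\item \textup{(Claytor \cite{Cl})} If $Y$ contains no nonplanar graph, then $Y$ embeds in the sphere $S^2$.
\item \textup{(Whyburn \cite{Wh})} If $Y$ is a curve in $S^2$, then $Y$ is the Sierpi\'nski carpet.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{known}
Let $X$ be a homogeneous curve.
\begin{enumerate}
\item \textup{(Krupski and Prajs \cite{KP})} Every proper terminal subcontinuum of $X$ is hereditarily indecomposable.
\item \textup{(Krupski \cite{Kr})} If $X$ has no proper nondegenerate terminal subcontinuum and no sufficiently small subcontinuum of $X$ is an $\infty$-od, then $X$ is a solenoid.
\end{enumerate}
\end{theorem}

All we use about $\infty$-ods is that an arc is not one. Finally, we recall four classical facts.
\begin{itemize}
\item A map from a closed subset of a curve into a graph extends over the curve.
\item A curve is tree-like if and only if all its maps into graphs are null-homotopic \cite{CC}.
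\item A nondegenerate Peano continuum without simple triods is an arc or a simple closed curve \cite{Na}.
\item Every continuum of dimension at least two contains a nondegenerate hereditarily indecomposable continuum \cite{Bi1}.
\end{itemize}

From now on $X$ denotes a homogeneous curve, and a homeomorphism means a homeomorphism of $X$ unless other spaces are named.

\section{Curves without simple triods}

In this section we obtain the first alternative of Theorem \ref{main}. The idea of following a homotopy invariant across a connected family of continua is familiar from the study of decompositions of homogeneous continua; compare \cite{Ro}.

\begin{proposition}\label{notriod}
If $X$ contains an arc but no simple triod, then $X$ is a solenoid.
\end{proposition}

\begin{proof}
The union of two intersecting arcs in $X$ is an arc or a simple closed curve. Hence, if $x$ is an interior point of an arc, then every arc starting at $x$ contains, or is contained in, one of the two halves into which $x$ divides the first arc.

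Let $\alpha\colon[-3,3]\to X$ be an arc and $p=\alpha(0)$. Choose $\eta>0$ such that $d(\alpha(s),\alpha(t))>2\eta$ whenever $|s-t|\ge1$. Let $E$ be the closed $\eta$-neighborhood of $\alpha([-3,-2]\cup[2,3])$. We show that every continuum $K$ with $p\in K$ and $\diam K<\delta(\eta/2)$ lies in $\alpha$.

Suppose that $y\in K\setminus\alpha$, and take $g$ with $g(p)=y$ and $\|g\|<\eta/2$. Then $g\alpha$ misses $\alpha[-1,1]$. Indeed, if $g\alpha(t')=\alpha(t)$ with $|t|\le1$, then $|t'|<2$. The part of $g\alpha$ between the parameters $t'$ and $0$ then misses $\alpha(\pm3)$, so it lies in $\alpha$. This contradicts $y\notin\alpha$.

Consequently there is a map $\varphi\colon X\to\mathbb R/\mathbb Z$ such that $\varphi(\alpha(t))=(t+1)/2$ for $|t|\le1$, and $\varphi=0$ on the rest of $\alpha\cup g\alpha\cup E$. For a homeomorphism $h$ with $\|h\|<\eta$, let $w(h)$ be the degree of the loop $\varphi h\alpha$. The function $w$ is locally constant, $w(\mathrm{id})=1$, and $w(g)=0$.

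We claim that $w(h)$ depends only on $h(p)$. Let $h(p)=h'(p)$. By the choice of $\eta$, neither of the arcs $h\alpha[0,3]$ and $h'\alpha[-3,0]$ contains the other. So, after exchanging $h$ and $h'$ if necessary, $h\alpha[0,3]=h'\alpha[0,s]$ for some $s$. Then $s>2$, and $\varphi$ vanishes on $h'\alpha[s,3]\subseteq E$. The same argument applies to the other halves, so $w(h)=w(h')$. By the Effros theorem, $w$ therefore induces a locally constant function on $K$. It takes different values at $p$ and $y$, a contradiction.

By homogeneity, for each $x\in X$ there is $c_x>0$ such that the continua through $x$ of diameter less than $c_x$ are arcs or points. A continuum of diameter less than $c_x/2$ that comes close enough to $x$ can be moved onto one of these. By compactness, all sufficiently small nondegenerate subcontinua of $X$ are arcs. In particular, every nondegenerate subcontinuum contains an arc, so by Theorem \ref{known}(1) no proper one is terminal. Now apply Theorem \ref{known}(2).
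\end{proof}

\section{Forced arcs}\label{sec-forced}

The aim of this section is Corollary \ref{avoid}: if $X$ contains a simple triod, then a map of a tree can be pushed off a point while its value at the root is kept fixed.

The \emph{Fr\'echet distance} between paths $\omega$ and $\omega'$ is
$$\rho(\omega,\omega')=\inf_a\max_t d\bigl(\omega(t),\omega'(a(t))\bigr),$$
where $a$ ranges over the increasing homeomorphisms between their domains. It is a pseudometric, and
$$\rho(g\omega,\omega)\le\|g\|,\qquad \rho(\beta*\omega,\omega)\le\diam\beta,\qquad \rho(\beta*\omega,\beta*\omega')\le\rho(\omega,\omega').$$

\begin{definition}
An arc $\sigma$ starting at $p$ is \emph{forced} if there are $\varepsilon>0$ and a nondegenerate initial subarc $\sigma_0$ of $\sigma$ such that every path $\omega$ starting at $p$ with $\rho(\omega,\sigma)<\varepsilon$ contains $\sigma_0$.
\end{definition}

Homeomorphisms carry forced arcs to forced arcs.

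\begin{lemma}\label{point-to-arc}
Let $\tau\colon[0,1]\to X$ be an arc, $p\ne\tau(0)$ and $\varepsilon>0$. If every path from $\tau(0)$ within Fr\'echet distance $3\varepsilon$ of $\tau$ passes through $p$, then $X$ contains a forced arc.
\end{lemma}

\begin{proof}
We have $p=\tau(t_0)$ with $t_0>0$. Also $t_0<1$, since a path may stop just short of $\tau(1)$. Let $\sigma$ be $\tau|_{[t_0,1]}$, reparametrized by $[0,1]$. Let $Q$ be the set of points that lie on every path $\omega$ from $p$ with $\rho(\omega,\sigma)<\varepsilon$.

We first show that $p$ is an accumulation point of $Q$. Take $s<t_0$ with $\diam\tau[s,t_0]<\varepsilon$, and $g$ with $g(\tau(s))=p$ and $\|g\|<\varepsilon$. For $\omega$ as above, the path $\tau|_{[0,s]}*g^{-1}\omega$ is within $3\varepsilon$ of $\tau$. So $g^{-1}\omega$ passes through $p$, and $g(p)\in Q$. Here $g(p)\neq p$, and $\|g\|$ can be taken arbitrarily small by taking $s$ close to $t_0$.

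Next choose $0<t_1<t_2<1$ with $\diam\sigma[0,t_2]<\delta(\varepsilon/4)$. Choose $\varepsilon_1>0$ smaller than $\varepsilon/6$ and than the distance between $\sigma[0,t_1]$ and $\sigma[t_2,1]$. Let $\Omega$ be the set of paths from $p$ within $\varepsilon_1$ of $\sigma$, and put
$$F=\{t\in[0,t_1]\colon \sigma(t)\in\omega\text{ for every }\omega\in\Omega\}.$$
The set $F$ is closed and contains $0$. Fix $t\in F$ with $t<t_1$, and fix $g$ with $g(p)=\sigma(t)$ and $\|g\|<\varepsilon/4$. Write $\omega\in\Omega$ as $\omega_1*\omega_2$, where $\omega_2$ starts at $\sigma(t)$. By the choice of $\varepsilon_1$, the path $\omega_1$ stays within $\varepsilon_1$ of $\sigma[0,t_2]$. Hence
$$\rho(g^{-1}\omega_2,\sigma)<\varepsilon/4+(\varepsilon/4+2\varepsilon_1)+\varepsilon_1<\varepsilon,$$
and so $g(Q)\subseteq\omega_2$. Taking $\omega=\sigma$ gives $g(Q)\subseteq\sigma[t,1]$. As $g(Q)$ accumulates at $\sigma(t)$, the number $t$ is a limit of larger elements of $F$. A closed set with this property has no gaps, so $F=[0,t_1]$. Thus $\sigma$ is forced.
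\end{proof}

Two arcs starting at the same point have the same \emph{germ} if they share a nondegenerate initial subarc.

\begin{lemma}\label{germ}
Suppose that $X$ contains a simple triod and a forced arc. Then, for each $x\in X$, forced arcs starting at $x$ exist and all have the same germ, which we call the \emph{descending germ} at $x$. Moreover, some simple triod in $X$ has two legs with the following property: at each point of these legs other than the center, the germ pointing to the center is descending.
\end{lemma}

\begin{proof}
Existence follows from homogeneity. Let $\sigma\colon[0,1]\to X$ be a forced arc starting at $p$, with $\varepsilon$ and $\sigma_0$ as in the definition. Choose $\eta<\varepsilon/10$ so small that $d(\sigma(s),p)<2\eta$ implies $\sigma[0,s]\subseteq\sigma_0$ and $\diam\sigma[0,s]<\varepsilon/2$. For $y\in V=B(p,\delta(\eta))$ fix $g_y$ with $g_y(p)=y$ and $\|g_y\|<\eta$. Every path from $y$ within $\varepsilon-\eta$ of $\sigma$ contains $g_y\sigma_0$.

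\medskip\noindent\textbf{Claim.} If $\beta\subseteq V$ is an arc from $y$ to $y'$, then $\beta$ has the germ of $g_y\sigma$, or the reverse of $\beta$ has the germ of $g_{y'}\sigma$.

\medskip
The path $\beta*g_{y'}\sigma$ is within $3\eta$ of $\sigma$, so it contains $g_y\sigma_0$. If $y\notin g_{y'}\sigma$, it follows that an initial subarc of $g_y\sigma$ lies in $\beta$, which is the first possibility. Symmetrically, $y'\notin g_y\sigma$ gives the second. It remains to exclude that $y=g_{y'}\sigma(s)$ and $y'\in g_y\sigma$. In that case $s>0$, and the choice of $\eta$ gives $y'\in g_y\sigma_0$ and $\diam\sigma[0,s]<\varepsilon/2$. Then $g_{y'}\sigma|_{[s,1]}$ is a path from $y$ within $\varepsilon-\eta$ of $\sigma$, so it contains $y'=g_{y'}\sigma(0)$. This is impossible, since $\sigma$ is injective. The Claim is proved.

By homogeneity, $V$ contains a simple triod. Call a leg \emph{inward} for $\sigma$ if, at each of its points $y$ other than the center, the germ pointing to the center is the germ of $g_y\sigma$. Applying the Claim to arcs that join points of different legs, we see that at least two legs are inward.

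If $\sigma'$ is another forced arc starting at $p$, we may use the same $\eta$, the same $g_y$, and the same triod for $\sigma$ and $\sigma'$. Some leg is inward for both. Thus $g_y\sigma$ and $g_y\sigma'$ have the same germ for some $y$, and so do $\sigma$ and $\sigma'$.
\end{proof}

\begin{proposition}\label{noforced}
If $X$ contains a simple triod, then $X$ contains no forced arc.
\end{proposition}

\begin{proof}
Suppose that it contains one. Call an arc \emph{descending} if its forward germ at each point other than the last is descending. A \emph{descending path} is a finite concatenation of descending arcs. Homeomorphisms preserve these notions. Since the descending germ at each point is unique, of two descending paths with the same initial point one is, up to reparametrization, an initial part of the other.

A \emph{fork} at $x$ is a pair of descending arcs, its \emph{prongs}, that end at $x$. Its \emph{width} is the smaller of the two distances from the initial point of one prong to the other prong. By Lemma \ref{germ} and homogeneity, each point has a fork of positive width and is the initial point of a descending arc. By the Effros theorem and compactness, there is $r>0$ such that each $x$ has a fork of width greater than $10r$ and is the initial point of a descending arc $\sigma_x$ of diameter greater than $2r$.

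There is $\varepsilon\in(0,r/7)$ such that
\begin{equation}\label{gap}
\text{the ends of a descending path of diameter $r$ are more than $2\varepsilon$ apart.}
\end{equation}
To see this, fix $x$ and let $m>0$ be the minimum of $d(x,\sigma_x(t))$ over those $t$ for which $\diam\sigma_x[0,t]\ge r/2$. If $\|g\|<\min(r,m)/4$, then a descending path of diameter $r$ from $g(x)$ is an initial part of $g\sigma_x$, so its ends are more than $m/2$ apart. The Effros theorem and compactness now give \eqref{gap}.

Let $x_1,\dots,x_N$ be such that every point is closer than $\delta(\varepsilon)$ to one of them. Take forks of width greater than $10r$ at these points, and divide each prong into $C$ subarcs of diameter less than $\varepsilon$. Moving these forks, we obtain at every point of $X$ a fork of width greater than $9r$ whose prongs consist of $C$ consecutive \emph{pieces} of diameter less than $3\varepsilon$. We fix one such fork at each point.

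Choose $n$ with $2^n>NCn$. Let $T$ be the full binary tree of height $n$, ordered so that its root $o$ is the least element. Working upward from the root, define $\Phi\colon T\to X$ so that the two edges above a vertex $v$ are mapped homeomorphically onto the prongs of the fork at $\Phi(v)$. For a leaf $w$, let $\gamma_w$ be the image of the arc from $w$ to $o$. It is a descending path made of $Cn$ pieces. Choose $g_w$ with $\|g_w\|<\varepsilon$ that takes $\Phi(w)$ to one of the $x_i$.

More than $Cn$ leaves yield the same $x_i$. The corresponding paths $g_w\gamma_w$ are initial parts of the longest of them, which consists of $Cn$ pieces of diameter less than $5\varepsilon$. So there are leaves $w\ne w'$ such that $g_w\gamma_w$ is an initial part of $g_{w'}\gamma_{w'}$ and the remaining part has diameter less than $5\varepsilon$. Apply $g_{w'}^{-1}$. We obtain $v\in[o,w']$ and an increasing homeomorphism $\theta\colon[o,w]\to[v,w']$ such that
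$$\diam\Phi[o,v]<7\varepsilon\quad\text{and}\quad d\bigl(\Phi(u),\Phi(\theta(u))\bigr)<2\varepsilon\ \text{ for all }u\in[o,w].$$

Let $b$ be the last common vertex of $[o,w]$ and $[o,w']$, and let $[b,c]$ and $[b,c']$ be the edges of these arcs just above $b$. The images of both edges have diameter greater than $9r$. In particular, $v<c'$. Let $u^*$ be the first $u\in[o,w]$ such that $u=c$ or $\theta(u)=c'$.

If $u^*\ge b$ and $\theta(u^*)\ge b$, then the initial point of one prong of the fork at $\Phi(b)$ is within $2\varepsilon$ of the other prong. This is impossible. So one of $u^*$ and $\theta(u^*)$ is below $b$. Then $u$ and $\theta(u)$ are comparable for all $u\le u^*$, and $\Phi$ maps the arc between them to a descending path or a point. The diameter of this image depends continuously on $u$. It is less than $r$ for $u=o$ and greater than $9r$ for $u=u^*$. Hence it equals $r$ for some $u$, contrary to \eqref{gap}.
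\end{proof}

\begin{corollary}\label{avoid}
Suppose that $X$ contains a simple triod. Let $f\colon T\to X$ be a map of a tree, $v\in T$, $j\ne f(v)$, and $\varepsilon>0$. Then there is $f'\colon T\to X$ with $f'(v)=f(v)$, $d(f,f')<\varepsilon$, and $j\notin f'(T)$.
\end{corollary}

\begin{proof}
Subdivide $T$ finely, with $v$ as a vertex, and replace $f$ on each edge by an arc in its image or by a constant. Thus we may assume that $f$ is injective or constant on each edge. We use induction on the number of edges. The branches at $v$ can be treated separately, so assume that $v$ belongs to a single edge $[v,v_1]$, and let $T_1$ be the rest of the tree.

There is a path $\omega$ on $[v,v_1]$ that starts at $f(v)$, misses $j$, and is uniformly closer than $\delta(\varepsilon/2)$ to $f|_{[v,v_1]}$. This is trivial if $f$ is constant on the edge. Otherwise it follows from Lemma \ref{point-to-arc} and Proposition \ref{noforced}. Take $g$ with $g(f(v_1))=\omega(v_1)$ and $\|g\|<\varepsilon/2$. Apply the inductive hypothesis to $gf|_{T_1}$, $v_1$, and $\varepsilon/2$, and join the result to $\omega$.
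\end{proof}

\section{Necks and tree-like continua}\label{sec-necks}

\begin{definition}
A Peano continuum $N\subseteq X$ is an \emph{$r$-neck} if there are two arcs $\omega_1,\omega_2\colon[0,1]\to X$ that start in $N$ and end at distance at least $r$ from $N$, such that $\omega_1(0,1]$ and $\omega_2(0,1]$ lie in different path components of $B(N,3r)\setminus N$. We say that $X$ \emph{has necks} if, for some $r>0$, there are $r$-necks of arbitrarily small diameter.
\end{definition}

\begin{lemma}\label{embed-trees}
Suppose that $X$ contains a simple triod and has necks. Then there is $o\in X$ such that, for every sufficiently small ball $U=B(o,a)$ and every tree $T$, the embeddings are dense in the space of maps from $T$ to $U$.
\end{lemma}

\begin{proof}
Take $r$-necks $N_n$ converging to a singleton $\{o\}$, and let $a\le\delta(r/4)$. By the Baire category theorem it suffices to show, for disjoint subtrees $A_1$ and $A_2$ of $T$, that the maps giving them disjoint images are dense. Let $f\colon T\to U$, and let $\varepsilon>0$ satisfy $B(f(T),\varepsilon)\subseteq U$. Fix $s>0$ with $s<r/4$ and $2s<\delta(\varepsilon/4)$.

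Choose an arc $J$ inside an edge of $T$ that misses $A_1\cup A_2$, separates $A_1$ from $A_2$, and satisfies $\diam f(J)<s$. Then $T=T_1\cup J\cup T_2$, where $T_1\supseteq A_1$ and $T_2\supseteq A_2$ are disjoint trees and $T_i\cap J=\{v_i\}$. Put $j=f(v_1)$, take $g$ with $g(o)=j$ and $\|g\|<r/4$, and let $N_n'=g(N_n)$.

For large $n$ we have $N_n'\subseteq B(j,s)$ and $U\subseteq g(B(N_n,3r))$. The images under $g$ of the two arcs of the neck $N_n$ leave $B(j,s)$. Let $y_{n,1}$ and $y_{n,2}$ be their first points at distance $s$ from $j$. Then
\begin{enumerate}
\item no path in $U\setminus N_n'$ joins $y_{n,1}$ to $y_{n,2}$;
\item some path $\lambda_n$ in the closed $s$-ball about $j$ joins $y_{n,1}$ to $y_{n,2}$.
\end{enumerate}
Passing to a subsequence, we may assume that $y_{n,i}\to y_i$. Note that $y_i\ne j$ and $d(f(v_i),y_i)<2s$.

Move $f|_{T_i}$ by a homeomorphism of norm less than $\varepsilon/4$ that takes $f(v_i)$ to $y_i$, and then apply Corollary \ref{avoid}. We obtain maps $f_i\colon T_i\to X\setminus\{j\}$ with $f_i(v_i)=y_i$ that are closer than $\varepsilon/2$ to $f|_{T_i}$. For large $n$ there are homeomorphisms $k_i$ with $k_i(y_i)=y_{n,i}$ and $\|k_i\|<\varepsilon/2$, so close to the identity that $k_if_i(T_i)$ misses $N_n'$. These two sets are path connected subsets of $U\setminus N'_n$, so they are disjoint by (1). The map that equals $k_if_i$ on $T_i$ and runs along $\lambda_n$ on $J$ is within $\varepsilon$ of $f$, and it is as required.
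\end{proof}

\begin{proposition}\label{withnecks}
If $X$ contains a simple triod and has necks, then every nonempty open subset of $X$ contains a copy of every tree-like continuum.
\end{proposition}

\begin{proof}
Let $U$ be as in Lemma \ref{embed-trees}. Let $K$ be an inverse limit of trees $T_n$, with projections $\pi_n$. Let $\mathcal C$ be the closure, in the space of maps from $K$ to $X$, of the set of all $f\pi_n$ with $f\colon T_n\to U$. Each $f\pi_n$ can be written as $f'\pi_m$ with $m$ arbitrarily large, and $f'$ can be approximated by embeddings. Hence, for each $k$, the maps whose fibers have diameter less than $1/k$ form a dense open subset of $\mathcal C$. By the Baire category theorem, $K$ embeds in $\overline U$. Since $U$ can be taken arbitrarily small, homogeneity finishes the proof.
\end{proof}

\section{Curves without necks}\label{sec-nonecks}

We now prove the following result and then deduce Theorem \ref{main}.

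\begin{proposition}\label{nonecks}
If $X$ contains an arc and does not have necks, then every nonempty open subset of $X$ contains a Menger curve.
\end{proposition}

In the next two lemmas we assume that $X$ contains an arc and does not have necks. In particular, no singleton is an $r$-neck for any $r$. Therefore, if $j$ is an interior point of an arc $\alpha$, then arbitrarily small neighborhoods of $j$ contain a \emph{bypass}, that is, a path in $X\setminus\{j\}$ joining the two components of $\alpha\setminus\{j\}$. A bypass for $j$ is also a bypass for all nearby points of $\alpha$.

\begin{lemma}\label{thicken}
Let $Y_0\subseteq X$ be a nondegenerate Peano continuum and $\varepsilon>0$. There is a Peano continuum $Y$ without locally separating points such that $Y_0\subseteq Y\subseteq B(Y_0,\varepsilon)$. If $X$ contains arbitrarily small nonplanar graphs, then $Y$ can be taken to be a Menger curve.
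\end{lemma}

\begin{proof}
We obtain $Y_n$ from $Y_{n-1}$ by adding finitely many Peano continua of diameter less than $\varepsilon2^{-n-1}$, each of which meets $Y_{n-1}$. Let $Y$ be the closure of $\bigcup_nY_n$. For $k\le n$, each point of $Y_n$ is joined to $Y_k$ by a path in $Y_n$ of diameter less than $\varepsilon2^{-k}$. It follows that for each $\eta>0$ there is $\theta>0$ such that, for every $n$, any two points of $Y_n$ at distance less than $\theta$ are joined by a path in $Y_n$ of diameter less than $\eta$. Hence $Y$ is a Peano continuum, whatever sets are added.

As the construction proceeds, choose increasing countable dense sets $D_n\subseteq Y_n$. For any two distinct points of $D_n$, choose an arc in $Y_n$ joining them whose diameter is less than twice the infimum of the diameters of such arcs. Consider the countably many pairs $(\alpha,K)$, where $\alpha$ is a chosen arc and $K$ is a subarc of its interior with rational end parameters. We attend to each pair at infinitely many stages. At such a stage we add finitely many sufficiently small paths, among which there is a bypass of $\alpha$ for each point of $K$.

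Let $O$ be a connected open subset of $Y$ and $j\in O$. Two points of $\bigcup_nD_n\setminus\{j\}$ that are close enough to $j$ are joined by a chosen arc in $O$. Using a small bypass if this arc passes through $j$, we join them in $O\setminus\{j\}$. Each component of $O\setminus\{j\}$ is open and has $j$ in its closure, so there is only one component.

Finally, suppose that $X$ contains arbitrarily small nonplanar graphs. They accumulate at some point, so by the Effros theorem and homogeneity every point lies on arbitrarily small nonplanar graphs. At stage $n$ we then also add such graphs through the points of a finite $1/n$-dense subset of $Y_{n-1}$. No nonempty open subset of $Y$ is planar, and Theorem \ref{peano}(1) applies.
\end{proof}

\begin{lemma}\label{nonplanar}
The curve $X$ contains arbitrarily small nonplanar graphs.
\end{lemma}

\begin{proof}
Suppose that $X$ contains no nonplanar graph of diameter less than $R$. By Lemma \ref{thicken} and Theorem \ref{peano}(2), every Peano continuum in $X$ of diameter less than $R$ embeds in $S^2$. By Lemma \ref{thicken} and Theorem \ref{peano}(3), $X$ contains a Sierpi\'nski carpet $\Sigma$ of diameter less than $R/10$. We will show that the inside of a small simple closed curve can be covered by the insides of much smaller ones, and that this contradicts $\dim X=1$.

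\medskip\noindent\emph{Step 1: constants.}
Identify $\Sigma$ with the standard carpet in $[0,1]^2$. Let $o$ and $o'$ be the corners $(0,0)$ and $(1,0)$, and put $r=d(o,o')/5$. Choose $a>0$ with $2a<\delta(r)$, and let $W$ be the closed $2a$-ball about $o$. Choose a simple closed curve $C\subseteq\Sigma\cap B(o,a)$ so small that it is not an $a$-neck.

Take $\varphi\colon X\to\mathbb R/\mathbb Z$ whose restriction to $C$ is a homeomorphism. Choose $b\in(0,a/2)$ such that $d(x,x')<4b$ implies that $\varphi(x)$ and $\varphi(x')$ are less than $1/10$ apart. Choose $s\in(0,b)$ such that there is no $b$-neck of diameter at most $2s$.

\medskip\noindent\emph{Step 2: frames.}
A \emph{frame} at $x\in W$ is a graph $\Gamma_x\subseteq B(o,R/4)$ that is the union of a simple closed curve $S_x$ and three arcs $P_x,Q_x,L_x$, with no intersections other than those listed, such that:
\begin{itemize}
\item the ends of $P_x$ and of $Q_x$ are four points that alternate on $S_x$;
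\item $x$ is an interior point of $P_x$, and $S_x\subseteq B(x,s)$;
\item $L_x$ runs from an interior point of $Q_x$ to a point at distance greater than $3r$ from $o$.
\end{itemize}

Frames exist. In the standard carpet let $S$ be the boundary of $[0,\frac23]^2$, let $P=\{\frac13\}\times[0,\frac23]$, and let $Q$ run along the boundary of the unit square from $(\frac23,0)$ through $(1,0)$, $(1,1)$ and $(0,1)$ to $(0,\frac23)$. Shrink this figure by the factor $3^{-n}$, and let $L$ be the segment from $(3^{-n},0)$ to $o'$. Given $x\in W$, apply a homeomorphism of norm less than $r$ taking $o$ to $x$. If $n$ is large, a further small homeomorphism moves an interior point of the image of $P$ to $x$ and produces a frame.

We can choose the frames so that, for some $\theta>0$ and some integer $M$ independent of $x\in W$,
\begin{enumerate}
\item $d(x,S_x)>2\theta$;
\item $\Gamma_x$ does not contain $M$ arcs of diameter greater than $\theta$ with pairwise disjoint interiors.
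\end{enumerate}
Indeed, a sufficiently small homeomorphism carries a frame at $x$ to a frame at the image of $x$, provided that this image is in $W$. By the Effros theorem and compactness, there is $\theta$ such that each $x\in W$ has a frame with $d(x,S_x)>4\theta$. By the same argument, each $x\in W$ has a frame that is the image of one of finitely many of these under a homeomorphism of norm less than $\theta/4$. This gives (1) and (2).

\medskip\noindent\emph{Step 3: a planar continuum.}
Let $k=M+1$ and $Z_0=C$. For $0\le i<k$, choose a finite set $F_i\subseteq Z_i\cap W$ such that every point of $Z_i\cap W$ is joined to a point of $F_i$ by a path in $Z_i$ of diameter less than $\theta$. Then put $Z_{i+1}=\bigcup_{x\in F_i}S_x$. Let $F=\bigcup_{i<k}F_i$ and
$$Y'=C\cup\bigcup_{x\in F}\Gamma_x.$$
This is a Peano continuum.

The points of $Y'$ at distance at least $a$ from $C$ lie in finitely many components of $Y'\setminus C$. Each of these components contains, apart from its initial point, an arc from $C$ that stops on first reaching distance $a$ from $C$. As $C$ is not an $a$-neck, we can connect all these components by finitely many paths in $B(C,3a)\setminus C$. Do the same for each $S_x$, $x\in F$, with $b$ in place of $a$. Let $Y$ be the union of $Y'$ and all the added paths. It is a Peano continuum of diameter less than $R$, so we may regard it as a subset of $S^2$. Distances between points of $Y$ continue to be measured in $X$.

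All points of $Y'$ at distance at least $a$ from $C$ lie on the same side of $C$. Hence $C$ bounds a closed disk $\Delta\subseteq S^2$ with
$$Y'\cap\Delta\subseteq B(C,a)\subseteq W.$$
For $x\in F$, let $\Delta_x$ be the component of $S^2\setminus S_x$ containing $x$. The interiors of $P_x$ and $Q_x$ lie on different sides of $S_x$, because their ends alternate. So the far end of $L_x$ is outside $\overline{\Delta_x}$. This end is at distance greater than $b$ from $S_x$, and therefore
\begin{equation}\label{smallside}
Y'\cap\overline{\Delta_x}\subseteq B(S_x,b)\subseteq B(x,2b).
\end{equation}

\medskip\noindent\emph{Step 4: the disks $\Delta_x$ cover $\Delta$.}
For $1\le i\le k$, let $E_i$ be the union of the open disks $\Delta_x$ with $x\in F_0\cup\dots\cup F_{i-1}$. By (1) and the choice of $F_i$, for $0\le i<k$ we have:
\begin{equation}\label{enclosed}
\text{if } z\in Z_i\cap W,\text{ then } z\in\Delta_x\text{ and } d(z,S_x)>\theta\text{ for some }x\in F_i.
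\end{equation}
In particular $C\subseteq E_1$. Moreover $\bd E_i\subseteq Z_1\cup\dots\cup Z_i$, while $Z_m\cap\Delta\subseteq E_i$ for $m<i$ by \eqref{enclosed}. Thus $\Delta\cap\bd E_i\subseteq Z_i\cap W$.

Suppose that $\Delta\not\subseteq E_k$. Then $\Delta$ contains a point of $\bd E_k$, and this point lies on $S_x$ for some $x\in F_{k-1}$. The frame $\Gamma_x$ contains an arc from it to the far end of $L_x$, which is outside $\Delta$. Let $\gamma$ be the initial part of this arc up to its first point on $C$, so that $\gamma\subseteq\Delta$. Let $t_i$ be the first time at which $\gamma$ meets $\overline{E_i}$. Then $0=t_k\le t_{k-1}\le\dots\le t_1$.

Let $1\le i<k$. Since $\gamma(0)\notin E_k$, we have $\gamma(t_i)\in\Delta\cap\bd E_i$. By \eqref{enclosed}, there is $x'\in F_i$ with $\gamma(t_i)\in\Delta_{x'}$ and $d(\gamma(t_i),S_{x'})>\theta$. As $\gamma(0)\notin\Delta_{x'}$ and $S_{x'}\subseteq\overline{E_{i+1}}$, the arc $\gamma$ meets $S_{x'}$ at a time in $[t_{i+1},t_i]$. So $\diam\gamma[t_{i+1},t_i]>\theta$. We have found $k-1=M$ arcs in $\Gamma_x$ that violate (2). Hence $\Delta\subseteq E_k$.

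\medskip\noindent\emph{Step 5: the contradiction.}
If $\Delta_x$ meets $\Delta_{x'}$, then the boundary of one of these disks meets the closure of the other. In that case $d(x,x')<4b$ by \eqref{smallside}. Thus, for each $z\in\Delta$, the values $\varphi(x)$ with $z\in\Delta_x$ lie in a short arc of $\mathbb R/\mathbb Z$. Averaging them with a partition of unity subordinate to the cover $\{\Delta_x\}_{x\in F}$ defines a map $\psi\colon\Delta\to\mathbb R/\mathbb Z$. By \eqref{smallside}, $\psi$ is within $1/10$ of $\varphi$ on $C$. So $\varphi|_C$ is null-homotopic, contrary to the choice of $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonecks}]
By homogeneity, each nonempty open set contains an arc. Apply Lemma \ref{thicken} to this arc, using Lemma \ref{nonplanar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ contains no simple triod, then (1) holds by Proposition \ref{notriod}. If it contains one and has necks, then (2) holds by Proposition \ref{withnecks}. If it does not have necks, then (2) holds by Proposition \ref{nonecks}, since every curve embeds in the Menger curve. A solenoid contains no simple triod, so (1) and (2) exclude each other.
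\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. If (3) holds, then $X$ is a curve by \cite{Bi1}, and it does not contain the pseudo-arc, which is tree-like. This gives (4). Finally, (4) implies (1) by Theorem \ref{main}.
\end{proof}

\section{Tree-like subcontinua of arbitrary homogeneous curves}\label{sec-arcless}

In this section we no longer assume that $X$ contains an arc.

\begin{proof}[Proof of Theorem \ref{treelike}]
Suppose that no nondegenerate subcontinuum of $X$ is tree-like. Let $f_1,f_2,\dots$ represent the countably many homotopy classes of maps from $X$ to graphs. A subcontinuum is tree-like if and only if every $f_i$ is null-homotopic on it.

Put $c=\frac13\diam X$. Call a family $\mathcal F$ of subcontinua \emph{full} if it is closed in the Hausdorff metric, is invariant under all homeomorphisms of $X$, and has members of every diameter in $[0,c]$. The family of all subcontinua is full. For a full family $\mathcal F$, let $\mathcal F_n$ consist of those members on which $f_1,\dots,f_n$ are null-homotopic. This set is open in $\mathcal F$. Put $\mathcal F'=\bigcap_n\overline{\mathcal F_n}$.

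We claim that $\mathcal F'$ is full. It is closed. It is invariant because each $f_ig$ is homotopic to some $f_j$. Given $n$, take a nondegenerate $K\in\mathcal F$ so small that $K\in\mathcal F_n$ and $K$ lies in an open set $O$ of diameter less than $\min(1/n,c/2)$. Since $K$ is not tree-like, there is a map $f$ from $X$ to a graph that is essential on $K$ and constant outside $O$. Choose $\varepsilon<1/n$ such that composing with a homeomorphism of norm less than $\varepsilon$ does not change the homotopy classes of $f,f_1,\dots,f_n$.

By the Effros theorem and connectedness, finitely many such homeomorphisms, applied in succession, move a point of $K$ a distance of at least $\frac12\diam X$. The successive images $K=K_0,K_1,\dots,K_m$ belong to $\mathcal F_n$. The map $f$ is essential on each of them, so each of them meets $O$. Hence $\diam K_m\ge c$. Also $\diam K_0<1/n$, and consecutive diameters differ by less than $2/n$. Letting $n\to\infty$ and using compactness, we find members of $\mathcal F'$ of every diameter in $[0,c]$. This proves the claim.

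The intersection of a decreasing chain of full families is full. So transfinite iteration of the operation $\mathcal F\mapsto\mathcal F'$ produces a full family with $\mathcal F'=\mathcal F$. For this family each $\mathcal F_n$ is open and dense. By the Baire category theorem, some member of diameter greater than $c/2$ lies in every $\mathcal F_n$. It is tree-like, a contradiction.
\end{proof}

\section{Open problems}

By Corollary \ref{char}, the problem stated in the introduction is now equivalent to the following one; compare \cite{Pr2}.

\begin{question}
Does every nondegenerate homogeneous continuum contain an arc or a nondegenerate hereditarily indecomposable continuum?
\end{question}

A counterexample would be a curve, and by Theorem \ref{treelike} it would contain nondegenerate tree-like continua.

In Lemma \ref{embed-trees} branches are kept apart, but they are never joined again. For this reason our method yields no subcontinua with cycles when $X$ has necks.

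\begin{question}
Does every homogeneous curve that contains an arc contain a solenoid, the circle being allowed?
\end{question}

By Proposition \ref{nonecks}, the answer is positive for curves without necks.

\end{document}
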